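\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bara}{\overline{a}}
\newcommand{\barJ}{\overline{J}}
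\newcommand{\barm}{\overline{m}}
\newcommand{\barmu}{\overline{\mu}}
\newcommand{\barrho}{\overline{\rho}}
\newcommand{\barX}{\overline{X}}
\newcommand{\barbX}{\overline{\mathbf{X}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The Limiting Jacobian]{The Limiting Jacobian and Mass Concentration \\ for Unidirectional Euler Alignment Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lear, Leslie, Shvydkoy, and Tadmor on the Lebesgue decomposition of the limiting mass measure $\overline{m}$ of a unidirectional Euler Alignment flock with a smooth, heavy-tailed kernel. The Jacobian of the flow map solves a scalar linear ODE whose coefficient has a positive limit, so it converges to an explicit equilibrium. The theorem then follows from the substitution rule in one variable. As a byproduct, the limiting flow map is as smooth as the initial velocity on the whole space, even across the boundary of the set where its Jacobian vanishes.
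\end{abstract}

\maketitle

\section{Unidirectional Flocks and their Limiting Measures}

Our subject is the Euler Alignment system for a mass measure $m_t$ and a velocity field $\bu$ on $\R^n$:
\begin{equation}
\label{e:EA}
\left\{
\begin{aligned}
& \p_t m_t + \diver(\bu\, m_t) = 0, \\
& (\p_t \bu + \bu\cdot\nabla \bu)(x,t) = \kappa \int \phi(x-y)\big(\bu(y,t) - \bu(x,t)\big)\dd m_t(y).
\end{aligned}
\right.
\end{equation}
The following assumptions, which are those of \cite{LLST}, are in force throughout. The constant $\kappa$ is positive. The kernel $\phi\ge 0$ is smooth, radial, nonincreasing in the radius, and \textit{heavy-tailed}: $\int_0^\infty \phi(r)\dd r = \infty$. In particular, $\phi>0$ everywhere. The measure $m_0\ge 0$ has compact support and mass $M_0\in(0,\infty)$. The initial velocity is \textit{unidirectional}, $\bu_0 = (u_0,0,\ldots,0)$, and we choose the Galilean frame in which $\int u_0\dd m_0=0$. Finally, we are given a global solution
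\[
\bu\in C^1([0,\infty);C^k(\R^n)), \qquad m\in C_{w^*}([0,\infty);\cM_+(\R^n)), \qquad k\ge 1,
\]
with the continuity equation understood in the sense of distributions. Here $C^k(\R^n)$ carries its usual norm, and $\cM_+(\R^n)$ is the set of finite nonnegative Borel measures.

We write $x=(x_1,x_-)\in\R\times\R^{n-1}$, call the lines $\R\times\{x_-\}$ \textit{horizontal}, and denote Lebesgue measure by $|\cdot|$.

\subsection{Background on the Long-Time Dynamics}

\subsubsection{Flocking and the Limiting Flow Map}

Let $\bX$ be the flow of $\bu$:
\[
\dot\bX(\alpha,t) = \bu(\bX(\alpha,t),t), \qquad \bX(\alpha,0)=\alpha.
\]
Each $\bX(\cdot,t)$ is a $C^1$ diffeomorphism of $\R^n$. A weakly continuous solution of the continuity equation with a bounded Lipschitz velocity is the pushforward of its initial value by the flow \cite[Proposition 8.1.8]{AGS}, so $m_t=\bX(\cdot,t)_\sharp m_0$. Write the Lebesgue decomposition of $m_0$ as
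\[
\mathrm{d}m_0 = \rho_0\dd x + \mathrm{d}\nu,
\]
where $\rho_0:\R^n\to[0,\infty)$ is a Borel representative that vanishes outside $\supp\rho_0:=\supp(\rho_0\dd x)$. The absolutely continuous part of $m_t$ then has the density $\rho(\cdot,t)$ given by
\begin{equation}
\label{e:rho}
\rho(\bX(\alpha,t),t) = \frac{\rho_0(\alpha)}{J(\alpha,t)}, \qquad J:=\det\nabla\bX>0.
\end{equation}

System \eqref{e:EA} is the continuum counterpart of the Cucker--Smale model \cite{CS}. Heavy tails force exponentially fast alignment, as shown by Ha and Liu \cite{HL} for particles and by Tadmor and Tan \cite{TT} for the hydrodynamic system. In our setting this means that $\bX(\alpha,t)=(X(\alpha,t),\alpha_-)$ converges, locally uniformly, to a continuous map
\[
\barbX(\alpha) = (\barX(\alpha),\alpha_-).
\]
We include the argument in Lemma \ref{l:flock}. By dominated convergence, $m_t\stackrel{*}{\rightharpoonup}\barm:=\barbX_\sharp m_0$.

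\subsubsection{The Quantity $e_0$ and Concentration of Mass}

Define
\[
e_0 = \p_1u_0+\kappa\,\phi*m_0, \qquad \cP=\{e_0>0\}, \qquad \cZ=\{e_0=0\}.
\]
The condition $e_0\ge0$ is the threshold for global regularity. This is due to Carrillo, Choi, Tadmor, and Tan \cite{CCTT} when $n=1$, and to Lear and Shvydkoy \cite{LS} for unidirectional flows. If $e_0$ has a positive lower bound, smooth densities converge to a smooth profile \cite{ST,LS}. Lear, Leslie, Shvydkoy, and Tadmor \cite{LLST} treated the borderline case and proved that the mass starting in $\cZ$ becomes singular in the limit. Their result is Theorem \ref{t:main} below. Later work describes clustering for one-dimensional weak solutions \cite{LT,G} and proves flocking for unidirectional weak solutions \cite{AL}, but we know of no second proof of this theorem.

The proof in \cite{LLST} has three stages beyond flocking.\footnote{Statement numbers and comments concerning \cite{LLST} refer to its arXiv version of August 2020. We include the factor $\kappa$ in $e_0$, as the Lagrangian computations of that paper do.} First, differential inequalities bound the separation of two trajectories from above and below. Next, these bounds are transferred from intervals to open sets, and then to measurable sets. Last, convergence of the Jacobian is deduced from the exponential decay of $\nabla u$ along trajectories starting in $\{e_0\ge\varepsilon\}$, an estimate taken from \cite{LS}.

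We replace all three stages by passing to the limit in the equation
\[
\dot J + \kappa\,(\phi*m_t)(\bX)\,J = e_0.
\]
This equation is not new. Leslie \cite[Section 3]{L} derived and integrated it for $n=1$ in order to bound $J$ from below. It comes from a first-order reduction of the dynamics, which appears in \cite{HPZ,HKPZ} for particles on the line, in \cite{L} for the one-dimensional continuum, and in \cite{LLST} for unidirectional flows. Our observation is that flocking alone makes the coefficient of $J$ converge. Thus the limit of $J$ can be computed exactly, on $\cP$ and $\cZ$ at once, with no decay estimate for $\nabla u$.

\subsection{Statement of Results}

Everything we need from the dynamics is in the following formula.

\begin{PROP}
\label{p:J}
The derivative $\barJ:=\p_{\alpha_1}\barX$ exists and is continuous on $\R^n$, and
\begin{equation}
\label{e:Jbar}
\barJ(\alpha) = \frac{e_0(\alpha)}{\kappa\,(\phi*\barm)(\barbX(\alpha))}\ge 0.
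\end{equation}
In particular, $\R^n=\cP\cup\cZ$. For each compact $K\subset\R^n$ there are $C,\delta>0$ such that
\begin{equation}
\label{e:Jrate}
|J(\alpha,t)-\barJ(\alpha)|\le C(1+t)e^{-\delta t}, \qquad \alpha\in K,\quad t\ge0.
\end{equation}
\end{PROP}

From it we deduce the main theorem of \cite{LLST}, together with a rate of convergence.

\begin{THEOREM}[{Structure of $\barm$; \cite[Theorem 1.3]{LLST}}]
\label{t:main}
The limiting measure has the following properties.
\begin{enumerate}
\item[(i)] Its Lebesgue decomposition is $\mathrm{d}\barm=\barrho\dd x+\mathrm{d}\barmu$, where
\begin{equation}
\label{e:decomp}
\barrho\dd x = \barbX_\sharp(\rho_0\one_\cP\dd x), \qquad \mathrm{d}\barmu = \barbX_\sharp(\rho_0\one_\cZ\dd x+\mathrm{d}\nu).
\end{equation}
\item[(ii)] We have $\supp\barmu\subset\barbX(\cZ\cup\supp\nu)$. The density $\barrho\in L^1(\R^n)$ vanishes outside $\barbX(\cP\cap\supp\rho_0)$ and satisfies
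\begin{equation}
\label{e:barrho}
\barrho\circ\barbX = \frac{\rho_0}{\p_{\alpha_1}\barX}\quad\text{on }\cP, \qquad \barrho\circ\barbX=0\quad\text{on }\cZ.
\end{equation}
\item[(iii)] Absolute continuity of $\barm$ is equivalent to the pair of conditions $m_0(\cZ)=0$, $\nu=0$.
\item[(iv)] For each compact $K\subset\cP$ there are $C,\delta>0$ such that
\begin{equation}
\label{e:rhorate}
|\rho(\bX(\alpha,t),t)-\barrho(\barbX(\alpha))|\le C(1+t)e^{-\delta t}\rho_0(\alpha), \qquad \alpha\in K,\quad t\ge0.
\end{equation}
In particular, $\rho(\bX(\cdot,t),t)\to\barrho\circ\barbX$ uniformly on $K$ if $\rho_0$ is bounded on $K$.
\end{enumerate}
\end{THEOREM}

\begin{REMARK}[Unbounded densities]
The uniform convergence in (iv) is stated in \cite{LLST} with no mention of a bound on $\rho_0$. Such a bound must be understood there, since the assertion fails for general $\rho_0\in L^1$. Indeed, take $n=1$, $\kappa=1$, $\phi\equiv1$, $\nu=0$, and
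\[
\rho_0(\alpha)=\tfrac14|\alpha|^{-1/2}\one_{\{0<|\alpha|\le1\}}, \qquad u_0(\alpha)=\arctan\alpha.
\]
Then $M_0=1$, $\cP=\R$, and $X(\alpha,t)=\alpha+(1-e^{-t})\arctan\alpha$. On $[-1,1]$ the left side of \eqref{e:rhorate} is at least $\frac18e^{-t}\rho_0$, which is essentially unbounded for every $t$. Statements (i)--(iii) and the estimate \eqref{e:rhorate} require no restriction on $\rho_0$ or $\nu$.
\end{REMARK}

\begin{REMARK}[Comparison with \cite{LLST}]
The two-sided separation estimate of \cite[Proposition 1.2]{LLST} is recovered by bounding the denominator in \eqref{e:Jbar} and integrating in $\alpha_1$. We also note that the singularity of $\barmu$ is deduced in \cite{LLST} from the claim that $\barbX(\cZ\cup\supp\nu)$ is Lebesgue null. This claim can fail, for instance when the atoms of $\nu$ are dense in a ball contained in $\cP$. We therefore work with a null set carrying $\nu$, in place of $\supp\nu$.
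\end{REMARK}

The same method gives regularity in the remaining directions, although Theorem \ref{t:main} does not need it. Put
\[
\varphi(x)=\int_0^{x_1}\phi(s,x_-)\dd s, \qquad f_0=u_0+\kappa\,\varphi*m_0,
\]
so that $\p_1\varphi=\phi$ and $\p_1f_0=e_0$.

\begin{PROP}
\label{p:reg}
Let $\bF(\alpha)=(f_0(\alpha),\alpha_-)$ and $\bG(x)=(\kappa\,(\varphi*\barm)(x),x_-)$. Then $\bG$ is a $C^\infty$ diffeomorphism of $\R^n$, and
\[
\barbX=\bG^{-1}\circ\bF.
\]
In particular, $\barbX$ is $k$ times continuously differentiable on all of $\R^n$.
\end{PROP}

This strengthens \cite[Proposition 1.7]{LLST}, which gives $C^1$ regularity away from $\p\cZ$. It also yields aggregation on hypersurfaces, as in \cite[Theorem 1.8]{LLST}, with $C^k$ in place of $C^1$.

\begin{COROL}
\label{c:graph}
Let $n\ge2$. Suppose that $U\subset\cZ$ is open in $\R^n$ and meets each horizontal line in an interval (possibly empty). Let $U_-$ be its projection to $\R^{n-1}$. Then there is a function $h$ of class $C^k$ on $U_-$ such that $\barbX(U)=\{(h(x_-),x_-):x_-\in U_-\}$ and
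\[
\barbX_\sharp(\rho_0\one_U\dd x)=c(x_-)\,\delta_{h(x_-)}(\mathrm{d}x_1)\dd x_-, \qquad c(x_-)=\int_\R(\rho_0\one_U)(s,x_-)\dd s.
\]
\end{COROL}

\subsection{Outline}

Section \ref{s:flow} recalls the flocking argument and proves Proposition \ref{p:J}. Theorem \ref{t:main} is proved in Section \ref{ss:main}. Proposition \ref{p:reg} and its Corollary are proved separately, in Section \ref{ss:reg}.

\section{Convergence of the Flow Map and its Jacobian}
\label{s:flow}

Fix any closed ball $\Omega\supset\supp m_0$. Constants in this section may depend on $\Omega$, $\kappa$, $\phi$, and the initial data, but not on time.

\subsection{Lagrangian Formulation and Flocking}

By \eqref{e:EA}, the velocity $\bV=\dot\bX$ satisfies
\begin{equation}
\label{e:Lag}
\dot\bV(\alpha,t)=\kappa\int\phi\big(\bX(\alpha,t)-\bX(\gamma,t)\big)\big[\bV(\gamma,t)-\bV(\alpha,t)\big]\dd m_0(\gamma).
\end{equation}
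The next lemma is standard, and its proof is the Lyapunov argument of \cite{HL,TT}.

\begin{LEMMA}
\label{l:flock}
We have $\bV=(V,0,\ldots,0)$ and $\bX=(X,\alpha_-)$, and the limit $\barbX=\lim_{t\to\infty}\bX(\cdot,t)$ exists. There are $C,\delta>0$ such that, for $\alpha,\gamma\in\Omega$ and $t\ge0$,
\begin{equation}
\label{e:flock}
\kappa M_0\,\phi\big(\bX(\alpha,t)-\bX(\gamma,t)\big)\ge\delta, \qquad |V(\alpha,t)|+|\bX(\alpha,t)-\barbX(\alpha)|\le Ce^{-\delta t}.
\end{equation}
\end{LEMMA}

\begin{proof}
Let $\cD(t)=\diam\bX(\Omega,t)$ and $\cA_j(t)=\max_{\alpha,\beta\in\Omega}[V_j(\alpha,t)-V_j(\beta,t)]$. Since $\phi$ is even, \eqref{e:Lag} preserves $\int\bV\dd m_0=0$. Hence $|V_j|\le\cA_j$ on $\Omega$.

The functions $\cD$ and $\cA_j$ are locally Lipschitz, and for almost every $t$ the derivative of $\cA_j$ can be computed at a maximizing pair $(\alpha,\beta)$. For such a pair, $V_j(\beta)\le V_j(\gamma)\le V_j(\alpha)$ for all $\gamma\in\Omega$, so \eqref{e:Lag} gives
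\[
\dot\cA_j\le\kappa\phi(\cD)\int\big[(V_j(\gamma)-V_j(\alpha))+(V_j(\beta)-V_j(\gamma))\big]\dd m_0(\gamma)=-\kappa M_0\phi(\cD)\cA_j.
\]
For $j\ge2$ we have $\cA_j(0)=0$, and therefore $V_j\equiv0$ on $\Omega$. It follows that $\dot\cD\le\cA_1$, so $\cA_1+\kappa M_0\int_0^{\cD}\phi(r)\dd r$ is nonincreasing. The heavy tail now forces $\overline{\cD}:=\sup_t\cD(t)<\infty$. With $\delta=\kappa M_0\phi(\overline{\cD})$ we obtain $|V|\le\cA_1(0)e^{-\delta t}$ on $\Omega$, and integration in time gives the limit $\barbX$ and \eqref{e:flock}. As $\Omega$ is arbitrary, the first sentence of the lemma holds on all of $\R^n$.
\end{proof}

\subsection{Proof of Proposition \ref{p:J}}

The motion is horizontal and $\p_1\varphi=\phi$. Hence \eqref{e:Lag} says that the left side of the following identity is constant in time:
\begin{equation}
\label{e:cons}
V(\alpha,t)+\kappa\int\varphi\big(\bX(\alpha,t)-\bX(\gamma,t)\big)\dd m_0(\gamma)=f_0(\alpha).
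\end{equation}
Since $\bX=(X,\alpha_-)$, we have $J=\p_{\alpha_1}X$ and $\dot J=\p_{\alpha_1}V$. Differentiating \eqref{e:cons} in $\alpha_1$ gives
\begin{equation}
\label{e:ODE}
\dot J+aJ=e_0, \qquad a(\alpha,t):=\kappa\int\phi\big(\bX(\alpha,t)-\bX(\gamma,t)\big)\dd m_0(\gamma).
\end{equation}
Let $\bara=\kappa\,(\phi*\barm)\circ\barbX$, which is the same integral with $\barbX$ in place of $\bX$. This function is continuous. By \eqref{e:flock} and the smoothness of $\phi$,
\[
a\ge\delta, \qquad \bara\ge\delta, \qquad |a-\bara|\le Ce^{-\delta t} \qquad\text{on }\Omega.
\]
By \eqref{e:ODE}, the difference $w=J-e_0/\bara$ solves $\dot w+aw=(\bara-a)e_0/\bara$. Duhamel's formula therefore gives, for $\alpha\in\Omega$,
\[
|w(\alpha,t)|\le e^{-\delta t}|w(\alpha,0)|+C\int_0^te^{-\delta(t-s)}e^{-\delta s}\dd s\le C(1+t)e^{-\delta t}.
\]
As $\Omega$ is arbitrary, both $X\to\barX$ and $\p_{\alpha_1}X\to e_0/\bara$ locally uniformly on $\R^n$. Thus $\p_{\alpha_1}\barX$ exists and equals the continuous function $e_0/\bara$, which is nonnegative because $J>0$. This proves \eqref{e:Jbar} and \eqref{e:Jrate}. \qed

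\section{Structure of the Limiting Measure}

\subsection{The Lebesgue Decomposition of $\barm$}
\label{ss:main}

\subsubsection{Consequences of \eqref{e:Jbar}}

On each horizontal line, $\barX$ is a nondecreasing $C^1$ function whose derivative $\barJ$ is positive on $\cP$ and zero on $\cZ$. If a nondecreasing function takes the same value at two points, it is constant between them. Therefore
\begin{equation}
\label{e:fiber}
\alpha\in\cP,\quad\beta\in\R^n,\quad\barbX(\beta)=\barbX(\alpha)\qquad\Longrightarrow\qquad\beta=\alpha.
\end{equation}
Next, recall the substitution rule: a nondecreasing $C^1$ function $h:\R\to\R$ pushes $h'(s)\dd s$ forward to Lebesgue measure on $h(\R)$. (The two measures agree on bounded intervals, by the fundamental theorem of calculus.) We apply it on each horizontal line and integrate in $\alpha_-$. For every Borel function $g\ge0$, this gives
\begin{equation}
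\label{e:subst}
\int_{\barbX(\R^n)}g(x)\dd x=\int_\cP g(\barbX(\alpha))\,\barJ(\alpha)\dd\alpha.
\end{equation}
Here and below, measurability follows from the fact that the continuous map $\barbX$ sends $\sigma$-compact sets, and in particular open and closed sets, to $\sigma$-compact sets. The same fact shows that the injective map $\barbX|_\cP$ has a Borel inverse.

\subsubsection{Proof of Theorem \ref{t:main}}

Set $\barrho(\barbX(\alpha))=\rho_0(\alpha)/\barJ(\alpha)$ for $\alpha\in\cP$, and $\barrho=0$ outside $\barbX(\cP)$. By \eqref{e:fiber}, this defines a Borel function which satisfies \eqref{e:barrho} and vanishes outside $\barbX(\cP\cap\supp\rho_0)$. For a Borel set $E$, formula \eqref{e:subst} with $g=\barrho\one_E$ reads
\[
\int_E\barrho\dd x=\int_{\cP\cap\barbX^{-1}(E)}\rho_0\dd\alpha.
\]
Thus $\barrho\dd x=\barbX_\sharp(\rho_0\one_\cP\dd x)$, and $\barrho\in L^1$. Since $\R^n=\cP\cup\cZ$, the remaining part of $\barm=\barbX_\sharp m_0$ is the measure $\barmu$ in \eqref{e:decomp}.

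To see that $\barmu$ is singular, use inner regularity to choose a $\sigma$-compact set $N$ with $|N|=0$ and $\nu(\R^n\setminus N)=0$. Then $\barmu$ is carried by $S=\barbX(\cZ\cup N)$. By \eqref{e:fiber}, a point of $\cP$ is mapped into $S$ exactly when it lies in $N$. Hence \eqref{e:subst} with $g=\one_S$ gives
\[
|S|=\int_{\cP\cap N}\barJ\dd\alpha=0.
\]
This proves (i). The measure $\barmu$ is also carried by the compact set $\barbX((\cZ\cap\supp\rho_0)\cup\supp\nu)$, which completes (ii). Its total mass is $\int_\cZ\rho_0\dd x+\nu(\R^n)$, which gives (iii).

Finally, let $K\subset\cP$ be compact. The function $J$ is positive and continuous, and it converges uniformly on $K$ to the positive continuous function $\barJ$. So $J\barJ$ has a positive lower bound on $K\times[0,\infty)$. By \eqref{e:rho} and \eqref{e:barrho},
\[
|\rho(\bX(\cdot,t),t)-\barrho\circ\barbX|=\rho_0\,\frac{|J-\barJ|}{J\,\barJ}\qquad\text{on }K,
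\]
and (iv) follows from \eqref{e:Jrate}. \qed

\subsection{Regularity of $\barbX$ and Aggregation on Hypersurfaces}
\label{ss:reg}

\begin{proof}[Proof of Proposition \ref{p:reg}]
Letting $t\to\infty$ in \eqref{e:cons} and using \eqref{e:flock}, we find that $\bG\circ\barbX=\bF$. The map $\bG$ is smooth, since $\varphi$ is smooth and $\barm$ is supported in some ball $\{|x|\le R\}$. Moreover,
\[
\det\nabla\bG(x)=\p_1G_1(x)=\kappa\,(\phi*\barm)(x)\ge\kappa M_0\,\phi(|x_1|+|x_-|+R)>0.
\]
The lower bound has infinite integral in $x_1$ over each half-line, so $\bG$ maps every horizontal line bijectively onto itself. By the inverse function theorem, $\bG$ is a smooth diffeomorphism. Since $\bF$ is of class $C^k$, so is $\barbX=\bG^{-1}\circ\bF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:graph}]
By \eqref{e:Jbar}, $\p_{\alpha_1}\barX=0$ on $U$. The horizontal slices of $U$ are intervals, so $\barX(\alpha)=h(\alpha_-)$ on $U$ for some function $h:U_-\to\R$. If $\beta\in U$, then $h(\alpha_-)=\barX(\beta_1,\alpha_-)$ for all $\alpha_-$ near $\beta_-$, because $U$ is open. Hence $h$ is of class $C^k$ by Proposition \ref{p:reg}. The formula for the pushforward follows from Fubini's theorem.
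\end{proof}

\end{document}
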